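\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\fr}[1]{\mathfrak{#1}}
\newcommand{\g}{\fr g}
\newcommand{\s}{\fr s}
\newcommand{\n}{\fr n}
\newcommand{\p}{\fr p}
\newcommand{\q}{\fr q}
\newcommand{\m}{\fr m}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\ess}{\mathrm{ess}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem*{rems}{Remarks}

\begin{document}

\title{Holomorphic $L^p$-type for sub-Laplacians and the Ludwig--M\"uller conjecture}
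\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G=K\ltimes S$, with $K$ compact and connected and $S$ exponential solvable. Ludwig, M\"uller and Souaifi proved that every sub-Laplacian on $G$ is of holomorphic $L^p$-type, $p\ne2$, if some coadjoint orbit of $S$ satisfies Boidol's condition and has closed restriction to the nilradical. We reach the same conclusion under a strictly weaker hypothesis, which can hold when no such orbit is closed. We then show that a closed orbit satisfying Boidol's condition forces holomorphic $L^p$-type for all Laplacians outside a closed null set. Finally, without any closedness assumption, $G\times\R$ carries a sub-Laplacian of holomorphic $L^p$-type if and only if $L^1(S)$ is non-symmetric. This decides a conjecture of Ludwig and M\"uller: one implication is true and the other is false. On the group of upper triangular $3\times3$ matrices with positive diagonal, a Laplacian with a smooth functional calculus is a limit of Laplacians of holomorphic $L^p$-type.
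\end{abstract}

\tableofcontents

\section{Introduction}

The history of the question treated here is told in \cite{LM,HLM,LMS}. We recall only what is needed to state our results.

Let $G$ be a connected Lie group with a left Haar measure, and regard the elements of its Lie algebra $\g$ as right-invariant vector fields. If $X_1,\dots,X_k$ generate $\g$, then $L=-\sum_jX_j^2$ is a \emph{sub-Laplacian}. We call it a \emph{Laplacian} if the $X_j$ form a basis. Laplacians correspond bijectively to inner products on $\g$, by declaring this basis orthonormal. The operator $L$ is essentially self-adjoint on $L^2(G)$, and $e^{-tL}f=h_t*f$, where $h_t$ is the heat kernel.

Let $\mathcal M_p(L)$ be the set of bounded Borel functions $F$ for which $F(L)$ is bounded on $L^p(G)$, and let $C_\infty(\R)$ consist of the continuous functions that vanish at infinity. Then $L$ is of \emph{holomorphic $L^p$-type} if its $L^2$-spectrum has a non-isolated point with a complex neighbourhood to which all $F\in\mathcal M_p(L)\cap C_\infty(\R)$ extend holomorphically. \emph{Throughout, $1\le p<\infty$ and $p\ne2$.}

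If the quotient of $G$ by its radical is non-compact, all sub-Laplacians are of holomorphic $L^p$-type \cite[Theorem 1.2]{LMS}. We study the other class of groups considered in \cite{LMS}. From now on,
$$G=K\ltimes S,$$
where $K$ is a compact connected Lie group, possibly trivial, and $S=\exp\s$ is an exponential solvable Lie group. Let $\n$ be the nilradical of $\s$. For $\ell\in\s^*$, let $\s(\ell)$ be the stabilizer of $\ell$, let $\Om(\ell)$ be its coadjoint $S$-orbit, and put
$$\om(\ell):=\Om(\ell)|_\n\subset\n^*.$$
For an orbit $\mathcal O$ we write $\partial\mathcal O:=\overline{\mathcal O}\setminus\mathcal O$. Let $\m(\ell):=\s(\ell)+[\s,\s]$, and let $\m(\ell)^\infty$ be the intersection of its descending central series. \emph{Boidol's condition} \cite{B} on $\ell$, or on $\Om(\ell)$, reads
\begin{equation}\label{B}
\ell|_{\m(\ell)^\infty}\ne0.\tag{B}
\end{equation}
A group is \emph{symmetric} if all self-adjoint elements of its $L^1$-algebra have real spectrum. Poguntke \cite{P} proved that $S$ is non-symmetric exactly when some $\ell$ satisfies \eqref{B}.

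The first solvable example of holomorphic $L^p$-type is due to Christ and M\"uller \cite{CM}. Ludwig and M\"uller \cite{LM} found many more and proposed the following (see also the abstract of \cite{HLM}).
\begin{quote}
{\bf Conjecture.} An exponential group carries a sub-Laplacian of holomorphic $L^p$-type if and only if it has a closed coadjoint orbit satisfying \eqref{B}.
\end{quote}
If some $\ell$ satisfies \eqref{B} and $\om(\ell)$ is closed, then every sub-Laplacian on $G$ is of holomorphic $L^p$-type. This was shown by Hebisch, Ludwig and M\"uller \cite{HLM} for $G=S$, and by Ludwig, M\"uller and Souaifi \cite[Theorem 1.3]{LMS} in general. Their proofs also cover closed orbits whose translates by characters escape to infinity in the orbit space. We know of no later improvement of these conditions, and of no decision on either implication of the conjecture. For recent positive multiplier theorems on solvable groups, see \cite{MP}.

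In Section \ref{s2} we show that it suffices to find one isolated eigenvalue which moves when a representation is twisted by characters. The operators involved need not be compact. In Section \ref{s3} this leads to the following result.

\begin{thm}\label{T1}
Suppose that there is a bounded sequence of points $\ell_n\in\s^*$ satisfying \eqref{B} such that each compact subset of $\n^*$ meets $\partial\om(\ell_n)$ for only finitely many $n$. Then every sub-Laplacian on $G$ is of holomorphic $L^p$-type, for every $p$.
\end{thm}

Theorem 1.3 of \cite{LMS} is the case of a constant sequence with $\partial\om(\ell)=\emptyset$. Theorem \ref{T1} also applies to groups in which no orbit satisfying \eqref{B} is closed (Example \ref{ex1}).

In Section \ref{s4} we compute the asymptotics of the bottom of the spectrum of a Laplacian along dilated orbits. From this, Section \ref{s5} derives the ``if'' part of the conjecture in a stronger form.

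\begin{thm}\label{T2}
Suppose that $S$ has a closed coadjoint orbit satisfying \eqref{B}. Then there is an open set of full Lebesgue measure in the cone of inner products on $\g$ whose Laplacians are of holomorphic $L^p$-type, for every $p$.
\end{thm}

In Section \ref{s6} we add one central variable. Closedness then plays no role, and we obtain a necessary and sufficient condition.

\begin{thm}\label{T3}
The following are equivalent.
\begin{itemize}
\item[{\bf (i)}] $S$ is non-symmetric.
\item[{\bf (ii)}] Some Laplacian on $G\times\R$ is of holomorphic $L^p$-type for every $p$.
\item[{\bf (iii)}] Some sub-Laplacian on $G\times\R$ is of holomorphic $L^p$-type for some $p$.
\end{itemize}
More precisely, let $X_1,\dots,X_d$ be any basis of $\g$, and let $\xi\in\g^*$ be such that $\xi|_\s$ satisfies \eqref{B}. Then {\rm(ii)} holds for
\begin{equation}\label{Lxi}
L_\xi:=-\sum_{j=1}^d\big(X_j-\xi(X_j)\partial_t\big)^2-\partial_t^2 .
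\end{equation}
\end{thm}

It follows that the ``only if'' part of the conjecture fails, and that holomorphic $L^p$-type depends on the operator as well as on the group.

\begin{thm}\label{T4}
Let $B_n$, $n\ge3$, be the group of real upper triangular $n\times n$ matrices with positive diagonal. No closed coadjoint orbit of $B_n$ satisfies \eqref{B}. There are Laplacians $L_a$ on $B_n$, depending polynomially on $a\in\R$, such that
\begin{itemize}
\item[{\bf (i)}] for $a\neq0$, $L_a$ is of holomorphic $L^p$-type for every $p$;
\item[{\bf (ii)}] $C_c^\infty(\R)\subset\mathcal M_p(L_0)$ for $1<p<\infty$.
\end{itemize}
\end{thm}

\begin{rems}${}$
\begin{itemize}
\item[{\bf (a)}] We do not know whether the exceptional set in Theorem \ref{T2} can be non-empty, or whether the factor $\R$ in Theorem \ref{T3} can be omitted.
\item[{\bf (b)}] It was asked in \cite{HLM,LMS} whether the escape property mentioned above holds for all closed orbits. Example \ref{ex2} shows that it does not.
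\item[{\bf (c)}] The combination of a holomorphic family of representations with transference and perturbation theory is taken from \cite{CM,LM,HLM,LMS}. The new ingredients are the use of eigenvalues below an essential spectrum, Proposition \ref{semi}, and the choice of the operator in Sections \ref{s5} and \ref{s6}.
\end{itemize}
\end{rems}

We write $g\ell$ for the action of $g\in G$ on $\s^*$ or $\n^*$, $\lambda$ for the left regular representation, and $\|A\|_\ess$ for the distance of a Hilbert space operator $A$ from the compact operators.

\section{A spectral criterion}\label{s2}

\subsection{Preliminaries}

We use the following facts about exponential groups. Take a complete flag of subalgebras $\fr a_j$ refining a composition series of ideals of $\s$. The Vergne polarization $\p=\sum_j\fr a_j(\ell|_{\fr a_j})$ contains $\s(\ell)$. With $P=\exp\p$ and $\chi_\ell=e^{i\ell\circ\log}$, the representation $\pi_\ell=\ind_P^S\chi_\ell$ is irreducible. The group $S$ is of type I, and by the theorem of Leptin and Ludwig \cite{LL},
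\begin{equation}\label{kir}
\Om(\ell)\mapsto\pi_\ell\quad\text{is a homeomorphism of $\s^*/S$ onto $\widehat S$.}
\end{equation}
The quotient map $\s^*\to\s^*/S$ is open. So if $\pi_{\ell_n}\to\pi_\ell$, then suitable points of $\Om(\ell_n)$ converge to $\ell$. The $S$-orbits in $\s^*$ and $\n^*$ have connected stabilizers and are locally closed, hence homeomorphic to the corresponding homogeneous spaces \cite[Chap.~I]{Ber}. In particular $\partial\om(\ell)$ is closed.

For $T\in\s$, let $\s_\alpha\subset\s_\CC$ be the generalized eigenspaces of $\ad T$. We need \eqref{B} in the following form.

\begin{lemma}\label{boidol}
For $\ell\in\s^*$ the following are equivalent:
\begin{itemize}
\item[{\bf (i)}] $\ell$ satisfies \eqref{B};
\item[{\bf (ii)}] for some $T\in\s(\ell)$, $\ad T$ is not nilpotent on $\s/\s(\ell)$;
\item[{\bf (iii)}] $\ell([\s_\alpha,\s_{-\alpha}])\ne0$ for some $T\in\s(\ell)$ and some $\alpha\ne0$.
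\end{itemize}
\end{lemma}

\begin{proof}
If $T\in\s(\ell)$, then $\ell(\s_\gamma)=0$ for $\gamma\ne0$. Thus $\ell([\s_\alpha,\s_\beta])=0$ unless $\beta=-\alpha$, and (ii) is equivalent to (iii). For $\alpha\ne0$ we have $\s_{\pm\alpha}=(\ad T)^k\s_{\pm\alpha}$ for all $k$, so $\s_{\pm\alpha}\subset\m(\ell)^\infty_\CC$. Hence (iii) implies (i).

Suppose that (ii) fails. Choose $T\in\s(\ell)$ so that every root of $\s$ which vanishes at $T$ vanishes on $\s(\ell)$. The space $\fr v:=\s\cap\sum_{\alpha\ne0}\s_\alpha$ lies in $\s(\ell)\cap\ker\ell$. Therefore $\ell$ vanishes on $\fr i:=\fr v+[\fr v,\fr v]$. This space is stable under $\s\cap\s_0$ and contains $[\fr v,\s]$, so it is an ideal. The roots occurring in $\s/\fr i$ vanish at $T$, hence on $\m(\ell)$. Thus $\m(\ell)^\infty\subset\fr i$, and (i) fails.
\end{proof}

Fix a sub-Laplacian $L$ on $G$. Put $\rho_\ell:=\ind_S^G\pi_\ell$ and
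$$E(\ell):=\inf_u\sum_j\|d\rho_\ell(X_j)u\|^2,$$
where $u$ runs over the smooth unit vectors. The function $E$ is $G$-invariant. Since $d\rho_\ell(L)$ is essentially self-adjoint on the smooth vectors and generates the semigroup $\rho_\ell(h_t)$,
\begin{equation}\label{E}
\|\rho_\ell(h_1)\|=e^{-E(\ell)}.
\end{equation}

\begin{lemma}\label{top}${}$
\begin{itemize}
\item[{\bf (i)}] $E$ is bounded on bounded subsets of $\s^*$.
\item[{\bf (ii)}] If $E(\ell_n)\le C$ for all $n$, then, along a subsequence, suitable points of $\Om(\ell_n)$ converge to some $\ell'$ with $E(\ell')\le C$.
\item[{\bf (iii)}] $\|\rho_\ell(h_1)\|_\ess\le\sup\{e^{-E(\ell')}:\ell'\in\partial\Om(\ell)\}$, where $\sup\emptyset=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mathcal K$ denote compact operators, and put $\mathcal A:=\mathcal K(L^2(K))\otimes C^*(S)$. The map $\pi\mapsto\mathrm{id}\otimes\pi$ is a homeomorphism of $\widehat S$ onto $\widehat{\mathcal A}$. For $f\in C_c(G)$, the operator $\rho_\ell(f)$ acts on $L^2(K,\cH_{\pi_\ell})$ with kernel $\pi_\ell(f_{k,k'})$, where $f_{k,k'}(s)=f(ksk'^{-1})$. The map $(k,k')\mapsto f_{k,k'}\in L^1(S)$ is continuous. It therefore defines an element $\Phi(f)\in\mathcal A$ with
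$$(\mathrm{id}\otimes\pi_\ell)(\Phi(f))=\rho_\ell(f)\quad\text{for all }\ell .$$
As $\|\Phi(f)\|\le\|f\|_1$, this extends to $f\in L^1(G)$. Let $b=\Phi(h_1)$.

The function $\pi\mapsto\|\pi(b)\|$ on $\widehat{\mathcal A}$ is lower semicontinuous, and the sets $\{\|\pi(b)\|\ge t\}$, $t>0$, are quasi-compact \cite[3.3.2, 3.3.7]{D}. By \eqref{E} this function is strictly positive. With \eqref{kir}, this gives (i) and (ii).

Let $\pi=\mathrm{id}\otimes\pi_\ell$. Since $\mathcal A$ is of type I, $\pi(\mathcal A)\supset\mathcal K$. The norm of $\pi(b)$ in $\pi(\mathcal A)/\mathcal K$, if not zero, is attained in an irreducible representation of $\mathcal A$ whose kernel strictly contains $\ker\pi$. This representation lies in $\overline{\{\pi\}}\setminus\{\pi\}$. By \eqref{kir}, its orbit lies in $\partial\Om(\ell)$.
\end{proof}

\subsection{A holomorphic family of representations}\label{family}

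The next construction is a coordinate-free variant of the one in \cite[Sections 3 and 5]{HLM}.

\begin{lemma}\label{nu}
Let $\ell$ satisfy \eqref{B}, and let $\p$ be a Vergne polarization for $\ell$. There are a subalgebra $\q\supset\p$ and $\nu\in\s^*$ such that
$$\nu|_\n=0,\qquad\nu|_{\s(\ell)}\ne0,\qquad\nu(X)=\tr\ad_{\s/\q}X\quad(X\in\q).$$
\end{lemma}

\begin{proof}
Take $T$ as in Lemma \ref{boidol}(ii). The $T$-modules $\p/\s(\ell)$ and $\s/\p$ are dual to each other, so $\ad T$ has an eigenvalue $\alpha\ne0$ on $\s/\p$. As $\s$ is exponential, $\mathrm{Re}\,\alpha\ne0$.

Let $\s=\fr i_0\supset\dots\supset\fr i_m=0$ be a composition series of ideals, and put $\q_j=\p+\fr i_j$. Then $\alpha$ occurs in some $\q_{j-1}/\q_j$. This is a quotient of $\fr i_{j-1}/\fr i_j$, on which the only eigenvalues are $\alpha$ and $\bar\alpha$. So $\ad T$ has non-zero trace on $\q_{j-1}/\q_j$, and hence on $\s/\q$ for $\q=\q_{j-1}$ or $\q=\q_j$. The form $\tr\ad_{\s/\q}$ vanishes on $\q\cap\n$, so it has an extension $\nu$ which vanishes on $\n$.
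\end{proof}

We call such a $\nu$ \emph{admissible} for $\ell$. It is then admissible for all $c\ell$, $c>0$. Derivations map $\s$ into $\n$, so $G$ fixes $\nu$, and $\nu(k\exp X):=\nu(X)$ defines a homomorphism $G\to\R$. For real $\tau$,
$$\Om(\ell+\tau\nu)=\Om(\ell)+\tau\nu,\qquad e^{i\tau\nu}\rho_\ell\simeq\rho_{\ell+\tau\nu}.$$

Let $Q=\exp\q$, and let $\sigma=\ind_P^Q\chi_\ell$ act on the Hilbert space $\cH$. An element $x\in Q$ has determinant $e^{\nu(x)}$ on $\g/\q$. Hence $G/Q$ carries a measure which is multiplied by $e^{\nu(g)}$ under translation by $g$. Let $\cL^r$ be the space of measurable $u:G\to\cH$ with $u(gx)=\sigma(x)^{-1}u(g)$ for $x\in Q$ and $\|u(\cdot)\|\in L^r(G/Q)$. A Borel section identifies $\cL^r$ with $L^r(G/Q,\cH)$. By induction in stages, $\rho_\ell$ is realized on $\cL^2$ by
$$\rho_\ell(g)u=e^{-\nu(g)/2}u(g^{-1}\cdot).$$
This formula makes sense on every $\cL^r$, and
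\begin{equation}\label{iso}
e^{iz\nu}\rho_\ell\ \text{ is isometric on }\cL^{r(z)},\quad\text{where }\ \frac1{r(z)}=\frac12+\mathrm{Im}\,z,\quad|\mathrm{Im}\,z|<\frac12 .
\end{equation}
The image of $h_1\,dg$ under $\nu$ is a Gaussian measure on $\R$. Therefore
$$T(z):=\rho_\ell(e^{iz\nu}h_1),\qquad z\in\CC,$$
is an entire family of bounded operators on each $\cL^r$. It is norm continuous in $z$, uniformly for $4/3\le r\le4$. For real $\tau$, the operator $T(\tau)\simeq\rho_{\ell+\tau\nu}(h_1)$ is positive on $\cL^2$.

\subsection{Transference}

The following lemma combines the methods of Coifman and Weiss \cite{CW} and Herz \cite{H}, as in \cite[Section 4]{HLM}. We include the proof.

\begin{lemma}\label{trans}
Let $F\in\mathcal M_p(L)\cap C_\infty(\R)$. Put $\Psi(x):=xF(-\log x)$ for $0<x\le1$, and $\Psi(0):=0$. There are compactly supported $f_n\in L^1(G)$ and $M<\infty$ such that $f_n\to\Psi(h_1)$ in $C^*(G)$ and
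$$\|\rho_\ell(e^{iz\nu}f_n)\|_{\cL^{r(z)}\to\cL^{r(z)}}\le M\quad\text{for }\ |\mathrm{Im}\,z|<|1/p-1/2|.$$
\end{lemma}

\begin{proof}
Since $G$ is amenable, $C^*(G)=C_r^*(G)$, and there are compact sets $V_n$ with $|\Gamma V_n|/|V_n|\to1$ for every compact $\Gamma\ne\emptyset$. The functions $\varphi_n(g):=|V_n\cap gV_n|/|V_n|$ belong to $C_c(G)$ and tend to $1$ locally uniformly.

The operator $\lambda(\Psi(h_1))=F(L)e^{-L}$ is convolution with $k:=F(L)h_1\in L^2(G)$. It equals its own transpose, because $L$ is real. By interpolation and duality, its norm on $L^r(G)$ is at most some $M$ whenever $|1/r-1/2|<|1/p-1/2|$.

Put $f_n:=\varphi_nk$. For $u,v\in C_c(G)$ and $w\in G$, let $u_w(y):=u(y)1_{V_n}(yw)$, and define $v_w$ likewise. Fubini's theorem gives
$$\langle f_n*u,v\rangle=\frac1{|V_n|}\int_G\langle k*u_w,v_w\rangle\,dw,\qquad\int_G\|u_w\|_r^r\,dw=|V_n|\,\|u\|_r^r .$$
By H\"older's inequality, $\|\lambda(f_n)\|_{r\to r}\le\|\lambda(k)\|_{r\to r}\le M$. For $k'\in C_c(G)$, the same argument applied to $k-k'$ yields
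$$\|\lambda(f_n-k)\|_{2\to2}\le2\|\lambda(k-k')\|_{2\to2}+\|\varphi_nk'-k'\|_1.$$
As $C_c(G)$ is dense in $C^*(G)$, we get $f_n\to\Psi(h_1)$.

Now let $R=e^{iz\nu}\rho_\ell$, $r=r(z)$, $f=f_n$, $\Gamma=\mathrm{supp}\,f$ and $u\in\cL^r$. Put $U(y):=1_{\Gamma^{-1}V_j}(y)R(y^{-1})u$. Then $f*U(x)=R(x^{-1})R(f)u$ for $x\in V_j$. By the theorems of Fubini and Marcinkiewicz--Zygmund, $\lambda(f)$ has norm at most $M$ on $L^r(G,\cL^r)$. With \eqref{iso} we obtain
$$|V_j|\,\|R(f)u\|_r^r\le M^r|\Gamma^{-1}V_j|\,\|u\|_r^r ,$$
and we let $j\to\infty$.
\end{proof}

\subsection{Isolated eigenvalues}

\begin{proposition}\label{crit}
Let $\ell$ satisfy \eqref{B} and let $\nu$ be admissible. Suppose that on some open interval $I$ the function $\tau\mapsto E(\ell+\tau\nu)$ is not constant and $\|T(\tau)\|_\ess<\|T(\tau)\|$, the norms being taken on $\cL^2$. Then $L$ is of holomorphic $L^p$-type for every $p$.
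\end{proposition}

\begin{proof}
Choose $\tau_1\in I$ at which $\|T(\tau)\|$ is not locally constant. The number $\|T(\tau_1)\|$ is an isolated eigenvalue of finite multiplicity. By Rellich's theorem \cite[Chap.~II, \S6, and Chap.~VII, \S3]{K}, it splits into finitely many holomorphic branches with holomorphic eigenvectors. For real $\tau$ near $\tau_1$ their maximum is $\|T(\tau)\|$, so one branch $\mu$ is not constant. We can thus find a real $\tau_0$ near $\tau_1$, a disc $D$ about $\tau_0$ and a bounded holomorphic map $u:D\to\cL^2\setminus\{0\}$ with
$$T(z)u(z)=\mu(z)u(z),\qquad\mu'(\tau_0)\ne0,\qquad\mu(\tau_0)>\|T(\tau_0)\|_\ess .$$
We shall shrink $D$ several times, in a way that depends on $p$ but not on any multiplier.

We first claim that, for small $D$,
\begin{equation}\label{ur}
\sup_{z\in D}\|u(z)\|_{\cL^{r(z)}}<\infty .
\end{equation}
Choose $\kappa$ with $\|T(\tau_0)\|_\ess<\kappa<\mu(\tau_0)$. There is a finite sum $A=\sum_i\langle\cdot,a_i\rangle b_i$, with $a_i,b_i\in\bigcap_r\cL^r$, such that $\|T(\tau_0)-A\|<\kappa$ on $\cL^2$. The operator $T(\tau_0)-A$ is also bounded on $\cL^{4/3}$ and $\cL^4$. By the Riesz--Thorin theorem and continuity in $z$, we may assume that
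$$\|T(z)-A\|_{\cL^r\to\cL^r}\le\kappa<\inf_D|\mu|\qquad\text{for }z\in D,\ r\in\{2,r(z)\}.$$
The eigenvalue equation gives, in $\cL^2$,
$$u(z)=\sum_{j\ge0}\mu(z)^{-j-1}(T(z)-A)^jAu(z).$$
The vectors $Au(z)$ stay in a bounded subset of the span of the $b_i$. So the series also converges in $\cL^{r(z)}$, with a uniform bound. This proves \eqref{ur}.

Take $v\in\bigcap_r\cL^r$ with $\langle u(\tau_0),v\rangle\ne0$. We may assume that $\langle u(z),v\rangle\ne0$ on $D$, that $\Lambda:=-\log\mu$ is holomorphic and injective on $D$, and that $D$ has radius less than $|1/p-1/2|$.

Given $F\in\mathcal M_p(L)\cap C_\infty(\R)$, take $f_n$ from Lemma \ref{trans} and put
$$g_n(z):=\langle\rho_\ell(e^{iz\nu}f_n)u(z),v\rangle .$$
These functions are holomorphic on $D$. They are uniformly bounded, by Lemma \ref{trans} and \eqref{ur}. For real $\tau\in D$,
$$g_n(\tau)\to\langle\Psi(T(\tau))u(\tau),v\rangle=\mu(\tau)F(\Lambda(\tau))\langle u(\tau),v\rangle .$$
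By Montel's theorem, $F\circ\Lambda$ extends holomorphically from $D\cap\R$ to $D$. Since $\Lambda$ is injective and commutes with conjugation, $\Lambda(D)\cap\R=\Lambda(D\cap\R)$. Thus $F$ extends holomorphically to $\Lambda(D)$. By amenability, the interval $\Lambda(D\cap\R)$ lies in the $L^2$-spectrum of $L$.
\end{proof}

\section{The case of a distant boundary}\label{s3}

\subsection{Comparison with the boundary}

The argument for the next lemma comes from the proof of \cite[Theorem 2.2]{HLM}.

\begin{lemma}\label{geom}
Let $\nu\in\s^*$ vanish on $\n$ but not on $\s(\ell)$. Suppose that $\ell_n\in\Om(\ell)$, that $\ell_n+\tau_n\nu\to\ell'$, and that $\ell'|_\n\in\om(\ell)$. Then $\tau_n$ has a finite limit $\tau$, and $\ell'\in\Om(\ell)+\tau\nu$.
\end{lemma}

\begin{proof}
Let $H\subset S$ be the stabilizer of $\ell|_\n$. It is connected, and $h\mapsto h\ell-\ell$ is a homomorphism of $H$ into the vector group $\n^\perp$. The image of its differential is $(\ad^*(\s)\ell)\cap\n^\perp=\s(\ell)^\perp\cap\n^\perp$. Hence
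$$H\ell=\ell+(\s(\ell)+\n)^\perp .$$
Since $\om(\ell)\simeq S/H$, there is a convergent sequence $s_n\to s$ in $S$ with $s_n^{-1}\ell_n\in H\ell$. Then $s_n^{-1}\ell_n+\tau_n\nu\to s^{-1}\ell'$. Evaluating at some $T\in\s(\ell)$ with $\nu(T)\ne0$ shows that $\tau_n$ converges. As $H\ell$ is closed, $s^{-1}\ell'\in H\ell+\tau\nu$.
\end{proof}

Put
$$E_\partial(\ell):=\inf\{E(\ell'):\ell'\in\s^*,\ \ell'|_\n\in\partial\om(\ell)\},\qquad\inf\emptyset=\infty .$$

\begin{proposition}\label{gap}
If some $\ell$ satisfying \eqref{B} has $E(\ell)<E_\partial(\ell)$, then $L$ is of holomorphic $L^p$-type for every $p$.
\end{proposition}

\begin{proof}
Let $\nu$ be admissible. By Lemma \ref{geom}, every point of $\partial\Om(\ell+\tau\nu)$ restricts to a point of $\partial\om(\ell)$. Lemma \ref{top}(iii) gives $\|T(\tau)\|_\ess\le e^{-E_\partial(\ell)}$ for all real $\tau$.

The function $\tau\mapsto E(\ell+\tau\nu)$ is continuous, by \eqref{E}. Let $I$ be the component of $0$ in the open set $\{\tau:E(\ell+\tau\nu)<E_\partial(\ell)\}$. By Proposition \ref{crit}, it remains to show that $E(\ell+\tau\nu)$ is not constant on $I$.

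Suppose that it is constant. Then $I$ is also closed, so $I=\R$. By Lemma \ref{top}(ii), there are $\tau_n\to\infty$ and $\ell_n\in\Om(\ell)$ such that $\ell_n+\tau_n\nu\to\ell'$ and $E(\ell')\le E(\ell)<E_\partial(\ell)$. Thus $\ell'|_\n$ lies in $\overline{\om(\ell)}$ but not in $\partial\om(\ell)$. This contradicts Lemma \ref{geom}.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

Let $L$ be any sub-Laplacian. By Lemma \ref{top}(i), $C:=\sup_nE(\ell_n)$ is finite. Suppose that $E_\partial(\ell_n)\le C$ for all $n$. Choose $\ell_n'$ with $\ell_n'|_\n\in\partial\om(\ell_n)$ and $E(\ell'_n)\le C+1$. Both conditions are $S$-invariant, so by Lemma \ref{top}(ii) we may assume that a subsequence of $(\ell'_n)$ converges. This contradicts the hypothesis. Hence $E(\ell_n)\le C<E_\partial(\ell_n)$ for some $n$, and Proposition \ref{gap} applies.\qed

\begin{example}\label{ex1}
Let $\n$ have the basis $U,V,W,X,Y,Z,Z'$, with non-trivial brackets
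$$[U,V]=[X,Y]=Z,\qquad[U,W]=Z'.$$
Let $\s=(\R H_1\oplus\R H_2)\ltimes\n$, where in this basis
$$H_1=\mathrm{diag}(2,-1,0,1,0,1,2),\qquad H_2=\mathrm{diag}(0,0,0,1,-1,0,0).$$
Then $\s$ is exponential, with nilradical $\n$. Lower case letters will denote the coordinates on $\n^*$.

\emph{No orbit satisfying \eqref{B} is closed.} Let $\ell$ satisfy \eqref{B}, and take $T\in aH_1+bH_2+\n$ and $\alpha$ as in Lemma \ref{boidol}(iii). The non-zero space $[\s_\alpha,\s_{-\alpha}]\subset\s_0$ lies in the span of $Z$ and $Z'$, where $\ad T$ has eigenvalues $a$ and $2a$. So $a=0$. Then $\s_{\pm\alpha}$ lie in the ideal spanned by $X,Y,Z$, and hence $\ell(Z)\ne0$. Acting by $\exp\R U$, we may assume that $\ell(V)=0$. As $t\to+\infty$, $\ell\circ e^{-t\ad H_1}$ then converges to a point with $z=0$, which is not in $\Om(\ell)$.

\emph{Theorem \ref{T1} applies.} Let $\ell_n(V)=\ell_n(Z')=1$ and $\ell_n(Z)=1/n$, and let $\ell_n$ vanish on the other basis vectors. This sequence is bounded, and Lemma \ref{boidol}(iii) holds with $T=H_2$. On $\{z>0\}$ the functions $z'/z^2$ and $w-z'v/z$ are $S$-invariant. Moreover $\exp\R H_1$ moves $z$ freely, and $\exp\n$ moves $u,v,x,y$ freely. Therefore
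$$\om(\ell_n)=\{z>0,\ z'=n^2z^2,\ w=n^2zv-n\},$$
and $\partial\om(\ell_n)\subset\{z=0,\ w=-n\}$.
\end{example}

\section{Dilated orbits}\label{s4}

\subsection{A contraction argument}

We need a semiclassical form of \eqref{kir}. For related statements on wave front sets of nilpotent groups, see \cite{BW}. We deduce it from \eqref{kir} for one auxiliary group, whose construction uses the nilshadow of Auslander and Green \cite{AG}.

\begin{lemma}\label{contr}
Let $c_n\to\infty$ and $\ell_n,\xi\in\s^*$. Suppose that there are unit vectors $v_n$ in the spaces $\cH_n$ of $\pi_{\ell_n}$ such that
$$\langle\pi_{\ell_n}(\exp(X/c_n))v_n,v_n\rangle\to e^{i\xi(X)}$$
locally uniformly in $X\in\s$. Then there are $\eta_n\in\Om(\ell_n)$ with $\eta_n/c_n\to\xi$.
\end{lemma}

\begin{proof}
\emph{Step 1: two Lie algebras.} Choose a subspace $\fr a$ of a Cartan subalgebra such that $\s=\fr a\oplus\n$, and write $X_{\fr a}$ for the $\fr a$-component of $X$. For $a\in\fr a$, let $\delta(a)$ be the semisimple part of $\ad a$. The $\delta(a)$ are commuting derivations of $\s$, linear in $a$, with values in $\n$. Let
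$$\fr h=\{\partial_a:a\in\fr a\}\oplus\fr z,\qquad\fr z=\fr a^*\oplus\R Z,\qquad[\partial_a,b]=b(a)Z\quad(b\in\fr a^*)$$
be the Heisenberg algebra of $\fr a$. Form $\tilde\s=\fr h\ltimes\s$, where $\partial_a$ acts by $\delta(a)$ and $\fr z$ acts trivially.

In a complex basis which triangularizes $\ad\s$, the map $\delta(a)$ is triangular and has the same diagonal as $\ad a$. So the non-zero eigenvalues of an element of $\partial_a+X+\fr z$ on $\tilde\s$ are those of $\ad(a+X)$ on $\s$. It follows that $\tilde\s$ is exponential, with nilradical
$$\fr u=\iota(\s)\oplus\fr z,\qquad\iota(X):=X-\partial_{X_{\fr a}}.$$
Let $\fr u=\fr u^1\supset\fr u^2\supset\cdots$ be the descending central series, let $\ve$ be an indeterminate, and put
$$\fr e:=\fr h\oplus\bigoplus_{k\ge1}\fr u^k\ve^k\subset\tilde\s\otimes\R[\ve].$$
This is a finite-dimensional solvable Lie algebra, generated by $\fr h$ and $\fr u\ve$. Its adjoint action is block triangular with respect to the degree, and the diagonal blocks come from the action of $\fr h$ on $\tilde\s$. So $\fr e$ is exponential. Since $\tilde\s=\fr h+\fr u$, the substitution $\ve=1/c_n$ is a surjective homomorphism $\theta_n:\fr e\to\tilde\s$. We use the same letter for the homomorphism of simply connected groups.

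\emph{Step 2: two representations.} Define $\tilde\ell_n\in\tilde\s^*$ and $\tilde\xi\in\fr e^*$ as follows. Both take the value $1$ at $Z$ and vanish on $\fr a^*$ and on the $\partial_a$. Further, $\tilde\ell_n|_\s=\ell_n$ and $\tilde\xi(\iota(X)\ve)=\xi(X)$, and $\tilde\xi$ vanishes on $\fr z\ve$ and in degrees $\ge2$.

Consider the ideals $\fr j=\fr z\oplus\s$ of $\tilde\s$ and $\fr j'=\fr z\oplus\bigoplus_k\fr u^k\ve^k$ of $\fr e$. We have $\tilde\xi([\fr j',\fr j'])=0$. For either functional, an element with non-zero $\partial$-component pairs non-trivially with $\fr a^*$. Hence, for composition series through $\fr z$ and these ideals, the Vergne polarizations are $\fr z\oplus\p_n$ and $\fr j'$, where $\p_n$ is a Vergne polarization for $\ell_n$.

The associated irreducible representations $\Pi_n$ and $\Pi$ therefore act on $L^2(\fr a,\cH_n)$ and $L^2(\fr a)$. In both, $\exp\fr h$ acts in the variable $a$ by the same Schr\"odinger representation. For $X\in\s$,
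\begin{align*}
(\Pi_n(\exp X)\phi)(a)&=\pi_{\ell_n}(\exp(e^{-\delta(a)}X))\,\phi(a),\\
(\Pi(\exp(\iota(X)\ve))\phi)(a)&=e^{i\xi(e^{-\delta(a)}X)}\phi(a),
\end{align*}
and $\Pi$ is trivial on $\exp(\fr z\ve)$.

\emph{Step 3: convergence.} We claim that for every $g\in\exp\fr e$,
\begin{equation}\label{conv}
\|\Pi_n(\theta_ng)(\phi\otimes v_n)-(\Pi(g)\phi)\otimes v_n\|\to0\quad\text{for all }\phi\in L^2(\fr a).
\end{equation}
The set of such $g$ is closed under products. It clearly contains $\exp\fr h$ and $\exp(\fr z\ve)$. If $g=\exp(\iota(X)\ve)$, then
$$\theta_ng=\exp(Y_n/c_n)\exp(-\partial_{X_{\fr a}}/c_n),\qquad Y_n\in\s,\quad Y_n\to X.$$
The second factor acts by a translation which tends to zero. By hypothesis, $\|\pi_{\ell_n}(\exp(Y/c_n))v_n-e^{i\xi(Y)}v_n\|\to0$ locally uniformly in $Y$. So \eqref{conv} holds for this $g$, by dominated convergence. These elements generate $\exp\fr e$, which proves the claim.

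Thus $\Pi_n\circ\theta_n\to\Pi$ in the dual of $\exp\fr e$. By \eqref{kir} for this group, there are points $\tilde\eta_n$ in the orbit of $\tilde\ell_n$ with $\tilde\eta_n\circ\theta_n\to\tilde\xi$. For suitable $a_n\in\fr a$ and $\eta_n\in\Om(\ell_n)$,
$$\tilde\eta_n(b)=-b(a_n)\quad(b\in\fr a^*),\qquad\tilde\eta_n|_\s=\eta_n\circ e^{-\delta(a_n)}.$$
Convergence on $\fr h$ gives $a_n\to0$ and $\tilde\eta_n(\partial_a)\to0$. Convergence at $\iota(X)\ve$ then gives $c_n^{-1}\eta_n\circ e^{-\delta(a_n)}\to\xi$, and the lemma follows.
\end{proof}

\subsection{The bottom of the spectrum}

Let now $L=-\sum_jX_j^2$ be a Laplacian. Restrict its inner product to $\s$, and let $|\cdot|$ be the dual norm on $\s^*$. Equivalently,
\begin{equation}\label{norm}
|\ell|^2=\min\Big\{\sum_j\xi(X_j)^2:\ \xi\in\g^*,\ \xi|_\s=\ell\Big\}.
\end{equation}

\begin{proposition}\label{semi}${}$
\begin{itemize}
\item[{\bf (i)}] For every $\ell\in\s^*$, $\ \limsup_{c\to\infty}c^{-2}E(c\ell)\le|\ell|^2$.
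\item[{\bf (ii)}] For every closed $G$-invariant set $\Sigma\subset\s^*$,
$$\liminf_{c\to\infty}\ c^{-2}\inf_{\ell\in\Sigma}E(c\ell)\ge\inf_{\ell\in\Sigma}|\ell|^2 .$$
\end{itemize}
\end{proposition}

\begin{proof}
(i) We have $\rho_{c\ell}=\ind_P^G\chi_{c\ell}$, with $P$ independent of $c$. Let $\xi$ realize the minimum in \eqref{norm}. For $W$ in a small ball of a complement of $\p$ in $\g$, and $x\in P$, put $\psi(\exp(W)x):=\xi(W)+\ell(\log x)$. The functions $X_j\psi$ are right $P$-invariant, and $X_j\psi(e)=\xi(X_j)$.

Let $a$ be a smooth unit vector of $\ind_P^G1$, supported in a small neighbourhood of $eP$. Then $u_c=e^{-ic\psi}a$ is a smooth unit vector of $\rho_{c\ell}$, and
$$d\rho_{c\ell}(X_j)u_c=ic\,(X_j\psi)u_c+O(1).$$
So $\limsup c^{-2}E(c\ell)$ is at most the supremum of $\sum_j(X_j\psi)^2$ over the support of $a$. Shrinking this support proves (i).

(ii) We may choose the orthonormal basis $(X_j)$ so that it contains a basis $(Y_j)$ of $\s$. Omitting the other vectors decreases the quadratic form, and $\rho_\ell|_S\simeq\int_K^\oplus\pi_{k\ell}\,dk$. As $\Sigma$ is $K$-invariant, it suffices to treat $G=S$.

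Let $\gamma$ be the lower limit in (ii); we may assume it finite. Choose $c_n\to\infty$, $\ell_n\in\Sigma$ and smooth unit vectors $u_n$ of $\pi_n:=\pi_{c_n\ell_n}$ with
$$c_n^{-2}\sum_j\|d\pi_n(Y_j)u_n\|^2\to\gamma .$$
Put $U_n(X):=\pi_n(\exp(X/c_n))$. Then
\begin{equation}\label{lip}
\|U_n(X)u_n-u_n\|\le c_n^{-1}\|d\pi_n(X)u_n\|\le C\|X\| .
\end{equation}
By \eqref{lip} and the Campbell--Hausdorff formula, the maps $X\mapsto U_n(X)u_n$ are uniformly Lipschitz on bounded sets, and
\begin{equation}\label{add}
\|U_n(X)U_n(X')U_n(X'')u_n-U_n(X+X'+X'')u_n\|=O(1/c_n)
\end{equation}
locally uniformly. Along a subsequence, $\langle U_n(X)u_n,u_n\rangle$ therefore converges locally uniformly to a continuous positive definite function on the vector group $\s$. By Bochner's theorem, the limit is $\int e^{i\eta(X)}d\beta(\eta)$ for a probability measure $\beta$ on $\s^*$. From \eqref{lip},
$$\sum_j\int\frac{2-2\cos(t\eta(Y_j))}{t^2}\,d\beta(\eta)\le\gamma\qquad(t\ne0).$$
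Fatou's lemma gives $\int|\eta|^2d\beta\le\gamma$. Hence some $\xi\in\mathrm{supp}\,\beta$ has $|\xi|^2\le\gamma$.

It remains to show that $\xi\in\Sigma$. For $f\in C_c(\s)$, put $\hat f(\eta)=\int f(Y)e^{i\eta(Y)}dY$ and $w_n=\int f(Y)U_n(Y)u_n\,dY$. By \eqref{add},
$$\langle U_n(X)w_n,w_n\rangle\to\int e^{i\eta(X)}|\hat f(\eta)|^2d\beta(\eta)$$
locally uniformly. The functions $\hat f$ are dense in $L^2(\beta)$, so they approximate the normalized indicator functions of arbitrarily small balls about $\xi$. A diagonal choice gives a subsequence and unit vectors $v_n$ with $\langle U_n(X)v_n,v_n\rangle\to e^{i\xi(X)}$ locally uniformly. By Lemma \ref{contr}, applied to $c_n\ell_n$, the point $\xi$ is a limit of points of $\Om(\ell_n)\subset\Sigma$.
\end{proof}

\section{The case of a closed orbit}\label{s5}

\subsection{Proof of Theorem \ref{T2}}

Let $\ell$ satisfy \eqref{B}, with $\Om=\Om(\ell)$ closed, and let $\nu$ be admissible. The $G$-orbits
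$$\Sigma_\tau:=G(\ell+\tau\nu)=K\Om+\tau\nu,\qquad\tau\in\R,$$
are closed, because $K$ is compact.

They are also pairwise disjoint. Indeed, if $\Sigma_0$ meets $\Sigma_\tau$, then $k\Om=\Om+\tau\nu$ for some $k\in K$, and so $k^n\ell\in\Om+n\tau\nu$. Choose $n_j\to\infty$ with $k^{n_j}\to e$. By Lemma \ref{geom}, $n_j\tau$ converges, whence $\tau=0$.

On the cone of positive definite quadratic forms $q$ on $\s^*$, put
$$m_\tau(q):=\min_{\eta\in\Sigma_\tau}q(\eta),\qquad\mathcal N:=\{q:m_0(q)=m_1(q)=m_2(q)\}.$$
Each $m_\tau$ is concave, hence continuous and almost everywhere differentiable. In particular $\mathcal N$ is closed.

We claim that $\mathcal N$ is a null set. Otherwise it contains a density point $q$ at which $m_0,m_1,m_2$ are differentiable, and their differentials at $q$ must agree. Let $\eta_i\in\Sigma_i$ minimize $q$. The function $q'\mapsto q'(\eta_i)-m_i(q')$ is non-negative and vanishes at $q$. So the differential of $m_i$ at $q$ is evaluation at $\eta_i$. Thus every quadratic form takes the same value at $\eta_0,\eta_1,\eta_2$, and these three points agree up to sign. Two of them coincide, which contradicts disjointness.

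The map sending an inner product on $\g$ to the form $q=|\cdot|^2$ is a linear surjection followed by a diffeomorphism. The preimage of $\mathcal N$ is therefore a closed null set. Let $L$ be a Laplacian outside it. Since $E$ is $G$-invariant, Proposition \ref{semi} gives
$$\lim_{c\to\infty}c^{-2}E(c\ell+c\tau\nu)=m_\tau(q),\qquad\tau=0,1,2 .$$
These three limits are not all equal. So for large $c$ the function $\tau\mapsto E(c\ell+\tau\nu)$ is not constant. The orbits $c\Om+\tau\nu$ are closed, and by Lemma \ref{top}(iii) the operators $\rho_{c\ell+\tau\nu}(h_1)$ are compact. Proposition \ref{crit} now applies to $c\ell$, with $I=\R$.\qed

\subsection{A closed orbit whose translates do not escape}

The property used in \cite{HLM,LMS} is this: for every real character $\nu$ of $\s$ with $\nu|_{\s(\ell)}\neq0$, some sequence $\Om(\ell)+\tau_n\nu$ tends to infinity in the orbit space. It does not follow from closedness.

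\begin{example}\label{ex2}
Let $\fr w$ be the space of functions on the half-plane $\{(x,y):y>0\}$ spanned by
$$T=x\log y,\qquad y\log y,\qquad(x^2-1)/y,\qquad x,\qquad y .$$
It is stable under $y\partial_x$ and $y\partial_y$. Regard $\fr w$ as abelian, and put $\s_1=\mathrm{span}(y\partial_x,y\partial_y)\ltimes\fr w$. The coefficient of $T$ is a character $\nu$ of $\s_1$. Let $A\in\s_1$ act on the Heisenberg algebra with basis $X,Y,Z=[X,Y]$ by $\nu(A)\,\mathrm{diag}(1,-1,0)$. The resulting semi-direct product $\s$ has real roots, so it is exponential. Extend $\nu$ by zero, let $\mathrm{ev}_{x,y}\in\fr w^*$ denote evaluation, and put
$$\Om:=\{\eta:\ \eta(Z)=1,\ \ (\eta+\eta(X)\eta(Y)\nu)|_{\fr w}=\mathrm{ev}_{x,y}\text{ for some }(x,y)\}.$$
This set is a coadjoint orbit. Indeed, the Heisenberg group moves $\eta(X),\eta(Y)$ freely and preserves $\eta(T)+\eta(X)\eta(Y)$. The two vector fields move $(x,y)$ transitively, and $\exp(\R x+\R y)$ moves the two remaining coordinates freely.

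The orbit is closed, because the five functions define a proper map: if they stay bounded while $y\to0$, then $x^2\to1$, and so $|T|\to\infty$, a contradiction.

Let $\ell\in\Om$ have $(x,y)=(0,1)$ and $\ell(X)=\ell(Y)=0$. Since $(0,1)$ is a critical point of $T$, we have $T\in\s(\ell)$. So $\nu|_{\s(\ell)}\ne0$, and \eqref{B} holds by Lemma \ref{boidol}.

Now take $x=\pm1$ with $x|\tau|=\tau$, take $y=e^{-|\tau|}$, and let the corresponding $\eta\in\Om$ vanish on $X$, $Y$ and the two vector fields. Then $\eta+\tau\nu$ is bounded independently of $\tau$. Hence all the orbits $\Om+\tau\nu$ meet one compact set.
\end{example}

\section{The case of a central factor}\label{s6}

\subsection{Proof of Theorem \ref{T3}}

Assume (i). By Poguntke's theorem there is $\xi\in\g^*$ such that $\ell=\xi|_\s$ satisfies \eqref{B}. Fix any such $\xi$, and write $\om=\om(\ell)$.

We first show that the closed set $K\partial\om$ does not meet $\om$. Otherwise $k\om\subset\partial\om$ for some $k\in K$, since $k\om$ is an $S$-orbit. As $\partial\om$ is closed, $k\overline\om\subset\partial\om$, and so $k^n\overline\om\subset\partial\om$ for all $n\ge1$. Letting $k^{n_j}\to e$ gives $\om\subset\partial\om$, which is absurd.

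Consequently there is $\delta>0$ such that
\begin{equation}\label{sep}
\sum_j\big(\zeta(X_j)-\xi(X_j)\big)^2\ge\delta\quad\text{for all }\zeta\in\g^*\text{ with }\zeta|_\n\in K\partial\om .
\end{equation}

We apply the preceding sections to $G\times\R=K\ltimes(S\times\R)$ and the Laplacian \eqref{Lxi}. By Lemma \ref{boidol}, the point $\tilde\ell=(\ell,1)$ satisfies \eqref{B}. Moreover $\partial\om(c\tilde\ell)=c\,(\partial\om\times\{1\})$. The quadratic form minimized in \eqref{norm} is now
$$(\zeta,s)\mapsto\sum_j\big(\zeta(X_j)-s\,\xi(X_j)\big)^2+s^2 .$$
So $|\tilde\ell|^2=1$. By \eqref{sep}, $|\cdot|^2\ge1+\delta$ on the closed invariant set
$$\Sigma:=\{(\eta,1):\eta\in\s^*,\ \eta|_\n\in K\partial\om\}.$$
For large $c$, Proposition \ref{semi} therefore gives
$$E(c\tilde\ell)<(1+\delta/2)\,c^2<\inf_{\tilde\eta\in\Sigma}E(c\tilde\eta)\le E_\partial(c\tilde\ell).$$
By Proposition \ref{gap}, $L_\xi$ is of holomorphic $L^p$-type for every $p$. This proves (ii), and (ii) trivially implies (iii).

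Finally, suppose that $S$ is symmetric. By Poguntke's theorem and Lemma \ref{boidol}, so is $S\times\R$. Leptin and Poguntke \cite{LP} proved that $K\ltimes H$ is symmetric whenever $K$ is compact and $H$ is symmetric. Hence $G\times\R$ is symmetric.

As observed in \cite{LM}, this excludes holomorphic type. Indeed, let $L$ be any sub-Laplacian on $G\times\R$, and let $0<\mathrm{Im}\,w<\pi$. Then $e^{-w}$ is not in the $L^1$-spectrum of $h_1$. Thus $F(x)=e^{-|x|}(e^{-|x|}-e^{-w})^{-1}$ belongs to $\mathcal M_p(L)\cap C_\infty(\R)$. On $[0,\infty[$ it agrees with a meromorphic function having a pole at $w$, and $w$ can be taken arbitrarily close to any real point. So (iii) fails.\qed

\subsection{Proof of Theorem \ref{T4}}

Let $H$ be a diagonal matrix with strictly decreasing entries. For any linear form $\ell$ on the Lie algebra of $B_n$, the forms $\ell\circ e^{-t\ad H}$ converge to a character as $t\to+\infty$. A closed orbit is therefore a single point, and by Lemma \ref{boidol} it does not satisfy \eqref{B}.

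We have $B_n=S\times\R$, where $S=B_n\cap SL_n(\R)$ is the Iwasawa $AN$-group of $SL_n(\R)$. Let $e_{ij}$ be the matrix units, and let $\xi(X)$ be the $(1,3)$-entry of $X\in\s$. The matrix $T=e_{22}-\frac1n\mathrm{Id}$ lies in $\s(\xi)$, and
$$[T,e_{12}]=-e_{12},\qquad[T,e_{23}]=e_{23},\qquad\xi([e_{12},e_{23}])=1 .$$
By Lemma \ref{boidol}, $a\xi$ satisfies \eqref{B} for every $a\ne0$.

Cowling, Giulini, Hulanicki and Mauceri \cite{CGHM} proved that the distinguished Laplacian $L_S=-\sum_jX_j^2$ on $S$ satisfies $C_c^\infty(\R)\subset\mathcal M_p(L_S)$ for $1<p<\infty$. With this basis, define $L_a:=L_{a\xi}$ by \eqref{Lxi}. Assertion (i) follows from Theorem \ref{T3}.

For (ii), note that $L_0=L_S-\partial_t^2$. Let $F\in C_c^\infty(\R)$ vanish on $[A,\infty[$, where $A>0$. Choose $\psi\in C_c^\infty(]-1,A+1[)$ equal to $1$ on $[0,A]$. Expanding $F(x+y)\psi(x)\psi(y)$ in a Fourier series on $[-1,A+1]^2$, we obtain for $x,y\ge0$
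$$F(x+y)=\sum_{j,k\in\mathbb Z}b_{jk}\psi_j(x)\psi_k(y),\qquad\psi_j(x)=\psi(x)e^{2\pi ijx/(A+2)},$$
with rapidly decreasing $b_{jk}$. By the closed graph theorem, the $L^p$-operator norms of $\psi_j(L_S)$ and $\psi_j(-\partial_t^2)$ are bounded by a fixed $C^N$-norm of $\psi_j$, so they grow at most polynomially in $j$. Hence $F(L_0)=\sum b_{jk}\,\psi_j(L_S)\otimes\psi_k(-\partial_t^2)$ is bounded on $L^p(B_n)$.\qed

\end{document}
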